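# The primitive element theorem for differential rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The primitive element theorems of Kolchin and Pogudin express the generators of a differential field as rational functions of one element and its derivatives. We prove a version without denominators, for any number of commuting derivations. If the derivations of a differentially finitely generated algebra are independent modulo each differential prime, then the algebra has $e+1$ differential generators, where $e$ is the differential dimension of its tangent bundle. This bound is sharp. It gives a primitive element when $e=0$, and a Whitney embedding theorem for differential varieties in general. We also prove an algebraic form of the Takens embedding theorem.

## Introduction

Throughout, rings contain $\mathbb Q$ and, apart from rings of operators, are commutative.

A *differential ring* is a ring $R$ with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, $m\ge1$. We write $\delta^\alpha$ for their products and $R[\Delta]$ for the ring of linear differential operators over $R$. Let $k$ be a differential field, possibly with zero derivations. The differential *ring* generated over $k$ by $a_1,\dots,a_n$ is denoted by $k\{a_1,\dots,a_n\}$, and the differential *field* by $k\langle a_1,\dots,a_n\rangle$.

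For fields, the following is known.

**Theorem** (Kolchin, Pogudin). *Let $F=k\langle a_1,\dots,a_n\rangle$ be differentially algebraic over $k$, and let $\delta_1,\dots,\delta_m$ be linearly independent derivations of $F$. Then $F=k\langle f\rangle$ for some $f$.*

Kolchin [1] assumed that the derivations are already independent on $k$. Pogudin removed this assumption for $m=1$ in [2], and for all $m$ in [3], where automorphisms are allowed as well.

**Remark 1.** The formulas that recover the $a_i$ from $f$ have denominators. So the theorem reduces a system of differential equations to one unknown only generically, and it says nothing about the solutions on which a denominator vanishes.

Less is known for rings. For $m=1$, the differential Noether normalization of [4] gives a surjection onto an affine space, but not an embedding. For linear equations, Stafford [5] proved that finitely generated torsion modules over a Weyl algebra have two generators. Albert, Moser and Philipp [6] recently settled his conjecture and showed that one is enough. Our geometric models are the algebraic Whitney theorem (see [7]) and the theorem of Takens [8] on reconstructing a flow on a compact manifold from one observable.

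The purpose of this paper is to remove the denominators for nonlinear systems, ordinary or partial. The rings involved need not be Noetherian or reduced.

## Main results

Let $A=k\{a_1,\dots,a_n\}\neq0$. The module $\Omega_{A/k}$ of Kähler differentials is an $A[\Delta]$-module with $\delta_i(du)=d(\delta_iu)$, generated by $da_1,\dots,da_n$ (see [9]). For a differential prime $\mathfrak p\subset A$ with residue field $\kappa(\mathfrak p)$, put

- $d(\mathfrak p)$ = the differential transcendence degree of $\kappa(\mathfrak p)$ over $k$;
- $g(\mathfrak p)$ = the rank of $\kappa(\mathfrak p)\otimes_A\Omega_{A/k}$ over the Ore domain $\kappa(\mathfrak p)[\Delta]$.

Thus $g(\mathfrak p)$ counts the arbitrary functions of $m$ variables in the system linearized at $\mathfrak p$. By [9], $\Omega_{\kappa(\mathfrak p)/k}$ has rank $d(\mathfrak p)$, so $g(\mathfrak p)\ge d(\mathfrak p)$. We set
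$$e(A)=\max_{\mathfrak p}\,\bigl(d(\mathfrak p)+g(\mathfrak p)\bigr).$$

We call $A$ *nondegenerate* if $\delta_1,\dots,\delta_m$ are linearly independent derivations of $\kappa(\mathfrak p)$ for every differential prime $\mathfrak p$. This is automatic under Kolchin's assumption on $k$. For $m=1$ it means that the derivatives of the elements of $A$ generate the unit ideal.

**Theorem 1.** *Let $A=k\{a_1,\dots,a_n\}$ be nondegenerate, and let $e=e(A)$. Then $A=k\{f_0,\dots,f_e\}$ for some $f_0,\dots,f_e\in A$. In particular, if $g(\mathfrak p)=0$ for all $\mathfrak p$, then $A=k\{f\}$ for a single element $f$.*

**Theorem 2.** *Let $m=1$, and let $A$ be a nondegenerate differential algebra that is smooth of finite type over $k$, of dimension $\tau$. Then there is $f\in A$ such that $A=k[f,f',\dots,f^{(2\tau)}]$ and $A$ is a finite module over $k[f,f',\dots,f^{(\tau-1)}]$.*

**Corollary 1.** *If $A$ is nondegenerate and $g(\mathfrak p)\le d$ for all $\mathfrak p$, then $A$ has $2d+1$ differential generators. Thus a nondegenerate affine differential variety whose tangent spaces have differential dimension at most $d$ embeds as a closed subvariety of $\mathbb A^{2d+1}$.*

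**Corollary 2.** *A differentially finitely generated simple differential $k$-algebra with linearly independent derivations has the form $k\{f\}$. For $m=1$, independence need not be assumed. In particular, every ordinary Picard–Vessiot ring has this form.*

**Remark 2.** The bound in Theorem 1 is attained for every $e$. Take $A=\mathbb Q[x_1,\dots,x_m]\{y_1,\dots,y_e\}/\mathfrak p^2$, where $\delta_i$ acts on $\mathbb Q[x]$ as $\partial/\partial x_i$ and $\mathfrak p$ is the differential ideal generated by the $y_j$. The only differential prime is $\mathfrak p$. The fibre of $\Omega_{A/\mathbb Q}$ there is $\kappa(\mathfrak p)[\Delta]^e\oplus\kappa(\mathfrak p)^m$, which has rank $e$ and is not free. Hence $e$ generators do not suffice.

It is also not enough that the derivations be independent at the generic point. Let $A=\mathbb Q[x,y]$ with $x'=x$, $y'=y$. Then $e(A)=0$ and the fraction field has a primitive element, but even $A/(x,y)^2$ needs two generators.

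**Remark 3.** The case $e=0$ covers every polynomial evolution system over $\mathbb C(x_1,\dots,x_m)$, since its linearizations are finitely generated over $\kappa(\mathfrak p)[\delta_2,\dots,\delta_m]$. Such a system is therefore equivalent to a system in one unknown by mutually inverse *polynomial* differential substitutions.

This case also contains the two earlier theorems. For the field theorem, adjoin to $k\{a_1,\dots,a_n\}$ the inverses of a nonzero Jacobian and of a nonzero separant for each $a_i$. For the cyclicity theorem of [6], take $A=k[x_1,\dots,x_m]\oplus M$ with $M^2=0$, where $M$ is the torsion module.

**Proof of Theorem 1.** We will show that $e+1$ generic differential polynomials in $a_1,\dots,a_n$ define an injective, integral and unramified map. For maps of finite type, this would imply a closed embedding. Our map is not known in advance to be of finite type, so we first prove a substitute for that implication.

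We need some notation. For a field $L$, put $\mathcal O=L[[t_1,\dots,t_m]]$, with maximal ideal $\mathfrak m$, and $\mathcal D=\mathcal O[\partial_1,\dots,\partial_m]$. Any ring homomorphism $\varphi\colon R\to L$ from a differential ring has a *Taylor homomorphism*
$$\Phi\colon R\to\mathcal O,\qquad \Phi(u)=\sum_\alpha\varphi(\delta^\alpha u)\,t^\alpha/\alpha!.$$
It extends to $R[\Delta]\to\mathcal D$. Its kernel on $R$ is the largest differential ideal in $\ker\varphi$, which is therefore prime.

We use three standard facts.

- **Kashiwara's lemma** (see [12, §1.6]). Let $h_1,\dots,h_c,D_1,\dots,D_c$ be operators on a $\mathbb Q$-space $M$ satisfying the Weyl relations, with $[D_i,h_i]=1$ and the $h_i$ locally nilpotent. Then $M=\bigoplus_{\gamma\in\mathbb N^c}D^\gamma M_0$, where $M_0=\bigcap\ker h_i$. In particular, each $h_i$ is surjective.
- An extension $B\subset R$ is *radicial* if any two homomorphisms from $R$ to a field that agree on $B$ coincide. In characteristic zero, this means that $\operatorname{Spec}R\to\operatorname{Spec}B$ is injective with trivial residue field extensions [15, Tag 01S4].
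- If $R$ is not integral over $B$, then there are a homomorphism from $R$ to a field and a valuation ring of that field containing the image of $B$ but not that of $R$.

The first lemma replaces Nakayama's lemma. Its comparison of degree with weight is in the spirit of Levi [14].

**Lemma 1.** *Let $J$ be a differential ideal of $R$, and let $M$ be a finitely generated $R[\Delta]$-module on which every element of $J$ acts locally nilpotently. If $JM=M$, then $M=0$.*

*Proof.* A column $w$ of generators satisfies $w=Pw$ for a matrix $P$ of operators with coefficients in $J$, say of order at most $C$. Write $P^p$ with its coefficients on the right. Each coefficient is a sum of products of $p$ derivatives of coefficients of $P$, of total order at most $Cp$. At least $p/2$ factors of such a product have order at most $2C$, and so belong to a fixed finite subset of $J$. For large $p$, all these products kill the generators. Hence $w=P^pw=0$. ∎

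A nonzero $R[\Delta]$-module may have zero fibre at every prime; an example is $k[x][\delta]/k[x][\delta]x$ with $x'=1$. To detect such modules we use delta functions.

Let $0\le c\le m$ and $s=(t_{c+1},\dots,t_m)$. Let $(h_1,\dots,h_c,s)$ be a coordinate system of $\mathcal O$, with coordinate vector fields $D_1,\dots,D_m$. We make
$$E=L[[s]][\xi_1,\dots,\xi_c]$$
a $\mathcal D$-module as follows. For $i\le c$, the element $h_i$ acts as $-\partial/\partial\xi_i$ and $D_i$ acts as multiplication by $\xi_i$. Series in $s$ and the remaining $D_i$ act in the usual way.

Let $E_\nu$ consist of the elements of degree at most $\nu$ in $\xi$. Sending $1$ to the class of $1/(h_1\cdots h_c)$ identifies $E$ with the local cohomology module $H^c_I(\mathcal O)$, where $I=(h_1,\dots,h_c)$. Moreover, $E_\nu$ is the annihilator of $I^{\nu+1}$. So $E$ and $E_\nu$ depend only on $I$. By the implicit function theorem, we can always pass to coordinates of the form
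$$h_i=t_i-\eta_i(s),\qquad\eta_i(0)=0.\tag{1}$$
In these coordinates $\partial_i$ acts as $\xi_i$ for $i\le c$. If $c=0$, then $E_\nu=E=\mathcal O$, and we read $\xi_1^\nu$ as $1$.

**Lemma 2.** *Let $M\ne0$ be an $R[\Delta]$-module generated by $w_1,\dots,w_n$. After an invertible $\mathbb Q$-linear change of the derivations, there are $\varphi\colon R\to L$, a module $E$ in coordinates (1), an $R[\Delta]$-linear map $y\colon M\to E$, and $\nu\ge0$, such that all $y(w_i)$ lie in $E_\nu$ and one of them contains the monomial $\xi_1^\nu s^0$. If $c=0$, then $\nu=0$.*

*Proof.* Localize at a prime $\mathfrak q$ minimal over the annihilator of $\{w_1,\dots,w_n\}$ in $R$. Then $M$ remains nonzero. For $h\in\mathfrak q$ we have $M[1/h]=0$, so $h$ acts locally nilpotently. Let $\varphi\colon R\to L=R/\mathfrak q$ be the quotient map.

Choose $h_1,\dots,h_c\in\mathfrak q$ whose gradients $(\delta_1h_l,\dots,\delta_mh_l)$ are independent modulo $\mathfrak q$, with $c$ maximal. Renumber the derivations so that $\det(\delta_ih_l)_{i,l\le c}$ is a unit. Put $U=\sum_{l\le c}R\delta_l$. There are unique $D_i\in U$ for $i\le c$, and $D_i\in\delta_i+U$ for $i>c$, such that $D_i(h_l)$ is $1$ if $i=l$ and $0$ otherwise. They commute, because their commutators lie in $U$ and kill the $h_l$. By the maximality of $c$, the ideal $\mathfrak q$ is stable under $D_{c+1},\dots,D_m$.

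Kashiwara's lemma gives $M=\bigoplus D^\gamma M_0$. Write $w_i=\sum D^\gamma w_{i\gamma}$, and let $M_0'\subset M_0$ be the $R[D_{c+1},\dots,D_m]$-submodule generated by the $w_{i\gamma}$. Then $\bigoplus D^\gamma M_0'$ is an $R[\Delta]$-submodule containing all $w_i$, so $M_0'=M_0$. By Lemma 1, $M_0\ne\mathfrak qM_0$. Let $\nu$ be the largest $|\gamma|$ for which some $w_{i\gamma}\notin\mathfrak qM_0$. Choose an $R$-linear map $\ell\colon M_0\to L$ that is nonzero on such a $w_{i\gamma}$.

The series $\Phi(h_1),\dots,\Phi(h_c),s$ are coordinates of $\mathcal O$, and the images of the $D_i$ are their coordinate vector fields. For the corresponding $E$, define
$$y(D^\gamma z)=\xi^\gamma\sum_{\sigma\in\mathbb N^{m-c}}\ell(D^\sigma z)\,s^\sigma/\sigma!\qquad(z\in M_0),$$
where $D^\sigma$ is a monomial in $D_{c+1},\dots,D_m$. This map commutes with all $D_i$. It is $R$-linear on $M_0$ by the Leibniz rule, and hence on $M$ by moving coefficients to the right of $D^\gamma$.

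All $y(w_i)$ lie in $E_\nu$, and one of them lies outside $\mathfrak mE_\nu$. These properties survive the passage to coordinates (1). So some $y(w_i)$ has a nonzero form of degree $\nu$ at $s=0$. A rational linear change of $\delta_1,\dots,\delta_c$ makes this form contain $\xi_1^\nu$. ∎

**Lemma 3.** *Let $B\subset R=B\{a_1,\dots,a_n\}$ be a radicial integral extension of differential rings with $\Omega_{R/B}=0$. Then $R=B$.*

*Proof.* Suppose not. Localize at a prime $\mathfrak q\subset B$ minimal over the annihilator of the nonzero finite module $B[a_1,\dots,a_n]/B$. The hypotheses persist, and still $R\ne B$. For $h\in\mathfrak q$ we have $R[1/h]=B[1/h]$, so $h$ acts locally nilpotently on $R/B$. There are two cases.

*Case 1: $\mathfrak q$ is not differential.* Take $h\in\mathfrak q$ with some $\delta_ih$ a unit. Kashiwara's lemma, applied to $h$ and $(\delta_ih)^{-1}\delta_i$, shows that $h$ is surjective on every $B[\Delta]$-submodule of $R/B$.

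Let $R'=B+\sum B[\Delta]a_i$ and $u,v\in R'$. Choose $p$ with $h^pu,h^pv\in B$, and write
$$u=b+h^pu_1,\qquad v=b_1+h^pv_1\qquad(b,b_1\in B,\ u_1,v_1\in R').$$
Then $h^{2p}u_1$ and $h^{2p}v_1$ lie in $B$, and
$$uv=bv+b_1u-bb_1+(h^{2p}u_1)v_1.\tag{2}$$
So $R'$ is a ring, and $R'=R$. Thus $R/B$ is finitely generated over $B[\Delta]$. Lemma 2 gives $\varphi\colon B\to L$ and a nonzero $B$-linear map $y\colon R\to E$ vanishing on $B$.

The extension is integral and radicial, so $\varphi$ extends to $R$. The Taylor homomorphism then makes $E$ an $R$-module. Since $h^py(u)=h^py(v)=h^{2p}y(v_1)=0$, formula (2) gives
$$y(uv)=b\,y(v)+b_1y(u)=u\,y(v)+v\,y(u).$$
Hence $y$ is a nonzero $B$-derivation, contrary to $\Omega_{R/B}=0$.

*Case 2: $\mathfrak q$ is differential.* The ring $R/\mathfrak qR$ has a single prime $\mathfrak n$, with residue field $B/\mathfrak q$. This prime is the nilradical. As a differential ideal, it is generated by the differences between the $a_i$ and their residues. Since $\Omega_{R/B}=0$, we have $\mathfrak n=\mathfrak n^2$, so $\mathfrak n=0$ by Lemma 1. Thus $R=B+\mathfrak qR$.

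Subtracting elements of $B$, we may assume that $a_i\in\mathfrak qR$. Then each $a_i$ is a sum of terms $\gamma\cdot(\text{a monomial in the }\delta^\alpha a_l)$, with $\gamma$ in a finite set $\Gamma\subset\mathfrak q$. Call the total order of the derivatives in a product its *weight*. Let $C\ge1$ bound the weights of these monomials.

Substitute these expressions into themselves, each time replacing one factor $\delta^\alpha a_l$ in each term. Terms with no such factor lie in $B$ and are discarded. For every $p$, this shows that $a_i$ is congruent modulo $B$ to a sum of products of weight at most $Cp$. Each product consists of exactly $p$ derivatives of elements of $\Gamma$ and some factors $\delta^\alpha a_l$. It remains to show that such a product lies in $B$ when $p$ is large.

At least $p/2$ of its factors belong to the finite set $S\subset\mathfrak q$ of derivatives of $\Gamma$ of order at most $2C$. Choose $p_0$ so that any product of $p_0$ derivatives of $S$ of order at most $8C$ multiplies every $a_l$ into $B$. Let $u$ be a product of at least $p_0+|\alpha|/(8C)$ elements of $S$. For $\beta\le\alpha$, each term of $\delta^\beta u$ has at least $p_0$ factors that are differentiated at most $8C$ times. Hence
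$$u\,\delta^\alpha a_l=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\,\delta^{\alpha-\beta}\bigl((\delta^\beta u)a_l\bigr)\in B.$$

Put $j=8C(p_0+1)$. A factor $\delta^\alpha a_l$ with $|\alpha|>j$ is thus multiplied into $B$ by at most $|\alpha|/(4C)$ factors from $S$. This uses at most $p/4$ factors from $S$ in total, and at least $p/4$ remain. The product of the other factors $\delta^\alpha a_l$ lies in $B_j=B[\delta^\alpha a_l:|\alpha|\le j]$. By integrality, $B_j/B$ is a finite $B$-module, so for large $p$ the remaining factors from $S$ kill it. Therefore all $a_i$ lie in $B$, a contradiction. ∎

Next we show that integrality can be tested on valuations for which derivatives grow slowly. Valuations are written multiplicatively.

**Lemma 4.** *Let $B\subset R=B\{a_1,\dots,a_n\}$ be radicial and not integral. Then there is a homomorphism $\varphi$ from $R$ to a valued field such that*
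$$|\varphi(B)|\le1,\qquad Z:=\max_i|\varphi(a_i)|>1,\qquad|\varphi(\delta^\alpha a_i)|\le Z^{1+|\alpha|}\quad\text{for all }i,\alpha.$$

*Proof.* Take $\psi\colon R\to L$ and a valuation ring $V$ containing $\psi(B)$ but not $\psi(R)$. The ring $V[\psi(R)]$ is a valuation ring whose maximal ideal lies in $V$. Passing to its residue field, we may assume that $L=V[\psi(R)]\ne V$.

Let $\Psi$ be the Taylor homomorphism of $\psi$, so that $\Psi(B)\subset V[[t]]$. The residue field extension at $\ker\Psi$ is trivial. Hence $\Psi(a_i)=\Psi(b_i)/\Psi(b)$ for some $b_i,b\in B$ with $\Psi(b)\ne0$. Let $\gamma$ be the coefficient of the lowest monomial of $\Psi(b)$ in the degree-lexicographic order. By induction along this order, all coefficients of $\Psi(a_i)$ lie in $V[1/\gamma]$. So $L=V[1/\gamma]$, and the radical of $\gamma V$ is the smallest nonzero prime of $V$.

Localizing $V$ at this prime gives a real-valued absolute value on $L$. We have $|\psi(B)|\le1$, while some coefficient $u$ of some $\Psi(a_i)$, say that of $t^\alpha$, has $|u|>1$. Enlarge $L$ to a complete algebraically closed field. Choose $\varrho<1$ in its value group with $|u|\varrho^{|\alpha|}\ge1/\varrho$.

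Let $\mathbb T\subset L[[t]]$ be the Tate algebra of series converging on the closed polydisc of radius $\varrho$. It is factorial [13, §5.2.6], is stable under the $\partial_i$, and contains $\Psi(B)$. We take $\varphi=\Psi\colon R\to\operatorname{Frac}\mathbb T$.

If all $\Psi(a_i)$ lie in $\mathbb T$, use the Gauss norm. Then $Z\ge1/\varrho$ and $|\partial_iv|\le|v|/\varrho$ for $v\in\mathbb T$. Otherwise some $\Psi(a_i)$ has a pole along a prime element $\pi\in\mathbb T$, and we use $|v|=2^{-\operatorname{ord}_\pi v}$. Then $Z\ge2$ and $|\partial_iv|\le2|v|$. The inequalities follow in both cases. ∎

We now construct the generators of $A$. The Jacobians $\det(\delta_iu_l)$ with $u_1,\dots,u_m\in A$ generate a differential ideal. It lies in no differential prime, so it is the unit ideal. Enlarging the tuple $a=(a_1,\dots,a_n)$, we may assume that the $m\times m$ minors of $(\delta_ia_l)$ generate the unit ideal. Consequently, for every $\varphi\colon A\to L$,
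$$\text{some $m$ of the series }\Phi(a_i)-\varphi(a_i)\text{ are coordinates of }\mathcal O.\tag{3}$$

Put $N(r)=\binom{r+m}m$ and $A_r=k[\delta^\alpha a_i:|\alpha|\le r]$. Let $k_r(\varphi)$ be the field generated by $\varphi(A_r)$. By Kolchin's theorem on dimension polynomials, the image of $A_r$ modulo a differential prime $\mathfrak p$ has transcendence degree $d(\mathfrak p)N(r)+O(r^{m-1})$. By the basis theorem, $A$ has finitely many minimal primes, all differential. (For both facts see [10].) As $2d(\mathfrak p)\le e$, we obtain, uniformly in $\varphi$,
$$\operatorname{trdeg}_kk_r(\varphi)\le\tfrac e2N(r)+O(r^{m-1}).\tag{4}$$

As in [3], we work with indeterminate constant coefficients. For integers $\rho$ and $H$ to be chosen later, put
$$f_l=\sum_{|\beta|\le\rho,\ |\mu|\le H}\lambda_{l\beta\mu}\,\delta^\beta(a^\mu),\qquad l=0,\dots,e,$$
where $\mu\in\mathbb N^n$ and the $\lambda_{l\beta\mu}$ are algebraically independent constants. Let $K=k(\lambda)$, $A_K=K\otimes_kA$ and $B=K\{f_0,\dots,f_e\}$. Write $\lambda_l$ for the vector of coefficients of $f_l$.

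Suppose that $K$ and a field $F\supset k$ lie in a common field, and that each $\lambda_l$ satisfies $p$ independent linear equations over $F$. Comparing transcendence degrees in $k\subset F\subset F(\lambda)$ gives
$$(e+1)p\le\operatorname{trdeg}_kF.\tag{5}$$

**Lemma 5.** *For fixed $\rho$ and large $H$, the extension $B\subset A_K$ is radicial.*

*Proof.* By (4), we can choose $r$ so that $2\operatorname{trdeg}_kk_{r+\rho}(\varphi)<(e+1)N(r)$ for all $\varphi$. Let $H\ge2r+1$. Suppose that $\varphi,\psi\colon A_K\to L$ agree on $B$ and that $\varphi(a_i)\ne\psi(a_i)$ for some $i$.

The congruence $\Phi(f_l)\equiv\Psi(f_l)\pmod{\mathfrak m^{r+1}}$ is a system of $N(r)$ linear equations for $\lambda_l$ over the compositum of $k_{r+\rho}(\varphi)$ and $k_{r+\rho}(\psi)$. Consider the polynomials $(X_i-\psi(a_i))^{r+1}G(X)$ with $G\in L[X_1,\dots,X_n]$ of degree at most $r$. Modulo $\mathfrak m^{r+1}$, they vanish at $\Psi(a)$, and by (3) they take every value at $\Phi(a)$. So the equations are independent, contradicting (5).

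Thus each $a_i\otimes1-1\otimes a_i$ is nilpotent in $A_K\otimes_BA_K$. The nilradical is differential, so the same holds for all their derivatives. This proves the lemma. ∎

**Lemma 6.** *Fix $\rho,r\ge0$ and $C\ge1$, and let $H$ be large. Let $\varphi$ map $A_K$ to a field with a valuation of any rank that is trivial on $K$. Suppose that $Z=\max|\varphi(a_i)|>1$, that $|\varphi(\delta^\alpha a_i)|\le Z^{1+C|\alpha|}$ for all $i,\alpha$, and that $|\varphi(\delta^\alpha f_l)|\le1$ for all $l$ and $|\alpha|\le r$. Then the residue field of $F=k_{r+\rho}(\varphi)$ has transcendence degree at least $(e+1)N(r)$ over $k$.*

*Proof.* Let $T$ be the matrix over $F$ of the linear map
$$(x_{\beta\mu})\longmapsto\sum x_{\beta\mu}\Phi(\delta^\beta a^\mu)\bmod\mathfrak m^{r+1}.$$
We construct a right inverse $S$ over $F$ whose entries have absolute value less than $1$.

A fixed combination of the minors of $(\delta_ia_l)$ equals $1$. So some minor has absolute value at least $Z^{-C_1}$, with $C_1$ independent of $\varphi$ and $H$. Invert the corresponding coordinate change modulo $\mathfrak m^{r+1}$. This expresses each $t^\alpha$ as $G_\alpha(\Phi(a))$, where $G_\alpha\in F[X]$ has degree at most $r$. The coefficients of $G_\alpha$ are universal polynomials in the $\varphi(\delta^\beta a_i)$, $|\beta|\le r$, and the inverse of the minor. Hence they are bounded by $Z^{C_2}$, with an integer $C_2\ge0$ independent of $\varphi$ and $H$.

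Choose $Q\in z^{C_2+1}\mathbb Q[z]$ with $Q\equiv1\pmod{(z-1)^{r+1}}$, and let $|\varphi(a_i)|=Z$. The polynomial $G_\alpha(X)\,Q(X_i/\varphi(a_i))$ still represents $t^\alpha$, and its coefficients are bounded by $Z^{-1}$. For $H\ge r+\deg Q$, these polynomials define $S$.

The entries of $T\lambda_l$ have absolute value at most $1$. So the vector $\lambda_l-ST\lambda_l\in\ker T$ has the same residue as $\lambda_l$. Gaussian elimination with pivots of maximal absolute value defines $\ker T$ by $N(r)$ equations over the valuation ring of $F$ whose matrix contains an identity submatrix. These equations stay independent in the residue field. Since $K$ embeds in the residue field of the ambient valued field, (5) applies. ∎

By (4), we can take $r$ with $\operatorname{trdeg}_kk_{r+\rho}(\varphi)<(e+1)N(r)$ for all $\varphi$. A valuation bounded by $1$ on $B$ is trivial on $K$. So Lemmas 4, 5 and 6 give:
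$$\text{for fixed $\rho$ and large $H$, the ring $A_K$ is integral over $B$.}\tag{6}$$

It remains to prove that $\Omega_{A_K/B}=0$. For this we count the parameters on which a delta-function solution of the linearized system depends.

Let $E$ be given in coordinates (1). Define the *depth* of a monomial $\xi^\gamma s^\sigma$ in $E_\nu$ to be $\nu-\gamma_1+|\sigma|$, where $\gamma_1=0$ if $c=0$. Let $E_\nu^j$ be the quotient of $E_\nu$ obtained by discarding the monomials of depth greater than $j$. For $c\ge1$, the depth is the sum of the entries of
$$(\nu-|\gamma|,\gamma_2,\dots,\gamma_c,\sigma)\in\mathbb N^m.\tag{7}$$
For $c=0$ we use $\sigma$ in place of (7). In either case $\dim E^j_\nu\le N(j)$.

Neither multiplication by $\mathcal O$ nor the maps $\partial_i\colon E_\nu\to E_{\nu+1}$ lower the depth, and $\mathfrak m^{j+1}$ kills $E_\nu^j$. So an operator $P\in\mathcal D$ of order at most $C$ induces a map $E_\nu^j\to E_{\nu+C}^j$. Its matrix is defined over the field generated by the $j$-jets of the coefficients of $P$ and the $(j+1)$-jets of the $\eta_i$.

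**Lemma 7.** *Let $C\ge1$, and let $P\in\mathcal D\setminus\mathfrak m^{C+1}\mathcal D$ have order at most $C$. Then the kernel of $P\colon E^j_\nu\to E^j_{\nu+C}$ has dimension at most $6C(j+1)^{m-1}$.*

*Proof.* Write $P=\sum p_{\alpha\beta}x^\alpha D^\beta$ in the coordinates $x=(h,s)$. Order $\mathbb Z^m$ by the sum of the entries, and then lexicographically. Let $\theta$ be the least value of $\alpha-\beta$ with $p_{\alpha\beta}\ne0$. Its entries sum to at most $C$, so the terms with $\alpha-\beta=\theta$ have $|\alpha|\le2C$.

Give $\xi^\gamma s^\sigma$ the exponent $z=(-\gamma,\sigma)$. The operator $x^\alpha D^\beta$ shifts this exponent by $\alpha-\beta$ and multiplies the monomial by a polynomial in $z$ of degree at most $|\alpha|+|\beta|$. Together, the terms with $\alpha-\beta=\theta$ have a multiplier $b(z)$ of degree at most $3C$, and they raise the depth by at most $3C$. We have $b\ne0$, because the Weyl algebra acts faithfully on $L[\xi,s]$.

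Represent a nonzero element of the kernel by a sum $w$ of monomials of depth at most $j$, and let $z$ be its least exponent. The coefficient of $Pw$ at $z+\theta$ is a nonzero scalar times $b(z)$. So either $b(z)=0$, or the monomial with exponent $z$ has depth greater than $j-3C$. In the affine coordinates (7), each condition holds at no more than $3C(j+1)^{m-1}$ monomials of depth at most $j$. The dimension of the kernel equals the number of least exponents that occur in it. ∎

By a *solution* we mean data $(\varphi,E,y,\nu)$ as in Lemma 2, including the change of derivations, for $R=A$, $M=\Omega_{A/k}$ and $w_i=da_i$. Put $y_i=y(da_i)$. Let $F_j$ be the field generated over $k_j(\varphi)$ by the $(j+1)$-jets of the $\eta_i$ and the coordinates of the $y_i$ in $E^j_\nu$. The change of derivations does not affect the rings $A_r$, the orders of operators, or orders of vanishing.

**Lemma 8.** *For every $b\ge0$ there is $J(b)\ge b$ such that every solution satisfies*
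$$\operatorname{trdeg}_kF_j<(e+1)N(j-b)\quad\text{for some }j\text{ with }b\le j\le J(b).$$

*Proof.* Fix any prime $\mathfrak q\subset A$, and let $\mathfrak p$ be the largest differential ideal in it. Put $g=g(\mathfrak p)$. Renumber so that $da_1,\dots,da_g$ are independent over $\kappa(\mathfrak p)[\Delta]$ in the fibre at $\mathfrak p$. Clearing denominators, we get for each $i>g$ a relation in $\Omega_{A/k}$,
$$P_i\,da_i=\sum_{l\le g}P_{il}\,da_l+\sum_{l\le n}Q_{il}\,da_l,\tag{8}$$
where all coefficients of the $Q_{il}$ lie in $\mathfrak p$ and some coefficient of $P_i$ does not. That coefficient has a derivative $u_i\notin\mathfrak q$. Choose $C\ge1$ bounding the orders of these derivatives and of the operators in (8), and such that $A_C$ contains the coefficients of those operators.

Let $U_j$ be the set of primes of $A$ that contain $\mathfrak p\cap A_{j+C}$ and none of the $u_i$. It contains $\mathfrak q$, and it is constructible because $A_{j+C}$ is Noetherian. Consider a solution with $\ker\varphi\in U_j$. We bound $\operatorname{trdeg}_kF_j$ by adjoining generators in turn.

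1. The field $k_{j+C}(\varphi)$ contributes at most $d(\mathfrak p)N(j)+O(j^{m-1})$.
2. The jets of the $\eta_i$ contribute $O(j^{m-1})$, since these are series in fewer than $m$ variables.
3. The coordinates of $y_1,\dots,y_g$ contribute at most $gN(j)$.
4. For $i>g$, apply $y$ to (8) and project to $E^j_{\nu+C}$. The $Q_{il}$ disappear, since their coefficients map into $\mathfrak m^{j+1}$. What remains is a linear system for the coordinates of $y_i$ over the field already constructed. By Lemma 7, they contribute $O(j^{m-1})$.

The total is at most $eN(j)+O(j^{m-1})$, with an implied constant depending only on $\mathfrak q$ and the choices made for it. Choose $j(\mathfrak q)\ge b$ for which this is less than $(e+1)N(j-b)$.

The sets $U_{j(\mathfrak q)}$ cover $\operatorname{Spec}A$, which is compact in the constructible topology [15, Tag 0901]. Take a finite subcover, and let $J(b)$ be the largest $j(\mathfrak q)$ occurring in it. ∎

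**Lemma 9.** *If $\rho=J(0)$ and $H>J(\rho)$, then $\Omega_{A_K/B}=0$.*

*Proof.* Suppose not. Apply Lemma 2 to $\Omega_{A_K/B}$ with generators $da_i$, and compose with the natural map from $\Omega_{A/k}$. This gives a solution with $K\subset L$ such that
$$\sum_{\beta,\mu}\lambda_{l\beta\mu}\,y\bigl(\delta^\beta d(a^\mu)\bigr)=0,\qquad l=0,\dots,e.\tag{9}$$
Projected to $E^j_{\nu+\rho}$, this is a linear system for $\lambda_l$ over $F_j$. Its rank is the dimension of the span of the images of the elements $\partial^\beta Y_G$, where
$$|\beta|\le\rho,\qquad G\in L[X],\quad\deg G\le H,\qquad Y_G=\sum_i\frac{\partial G}{\partial X_i}\bigl(\Phi(a)-\varphi(a)\bigr)\,y_i.$$

Let $v_i$ be the coefficient of $\xi_1^\nu s^0$ in $y_i$, so that $v\ne0$. Let $\ell(s)$ be the linear part of the restriction of $\Phi(a)-\varphi(a)$ to $h=0$. By (3), $\ell$ is an injective linear map. The operator $\partial_v=\sum v_i\,\partial/\partial X_i$ is surjective on polynomials. So for each $\sigma$ there is a form $G$ of degree $|\sigma|+1$ with $(\partial_vG)(\ell(s))=s^\sigma$. Denote the resulting $Y_G\in E_\nu$ by $Y_\sigma$. Since the $h_i$ lower the degree in $\xi$,
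$$\text{the coefficient of }\xi_1^\nu\text{ in }Y_\sigma\text{ is }s^\sigma+\text{terms of higher degree}.\tag{10}$$

*Case 1: $c\ge1$.* Take $j\le\rho$ from Lemma 8 with $b=0$. The space $E^j_{\nu+\rho}$ has $N(j)$ basis monomials. Each has the form $\xi^\gamma\xi_1^\nu s^\sigma$ with $|\gamma|\le\rho$ and $|\sigma|\le j$. Order them by decreasing exponent of $\xi_1$, and then by increasing degree in $s$. By (10), $\partial^\gamma Y_\sigma=\xi^\gamma Y_\sigma$ equals $\xi^\gamma\xi_1^\nu s^\sigma$ plus strictly later monomials. So the rank is $N(j)$.

*Case 2: $c=0$.* Take $j\le J(\rho)$ from Lemma 8 with $b=\rho$. Now $\nu=0$ and $E^j_\rho=\mathcal O/\mathfrak m^{j-\rho+1}$. By (10), this space is spanned by the $Y_\sigma$ with $|\sigma|\le j-\rho$. So the rank is $N(j-\rho)$.

In both cases, (5) contradicts Lemma 8. ∎

To finish, take $\rho=J(0)$ and $H$ large. By Lemma 5, statement (6) and Lemma 9, we may apply Lemma 3, and so $A_K=B$. Clearing denominators gives identities in $A[\lambda]$,
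$$Q(\lambda)\,a_i=P_i(\lambda;f_0,\dots,f_e),$$
where $0\ne Q\in k[\lambda]$ and the $P_i$ are differential polynomials over $k[\lambda]$. Specialize $\lambda$ to rational numbers with $Q(\lambda)\ne0$. This specialization commutes with the derivations, so the specialized $f_l$ generate $A$. ∎

**Proof of Theorem 2.** Here $\Omega_{A/k}$ is a finite $A$-module, so $e(A)=0$. We keep the notation above, with $A=k[a_1,\dots,a_n]$, $\rho=0$, $f=f_0$ and $H$ large. Put $B_r=K[f,\dots,f^{(r)}]$. All the fields $k_r(\varphi)$ have transcendence degree at most $\tau$.

First, $A_K$ is finite over $B_{\tau-1}$. This is clear if $\tau=0$. If it fails for some $\tau\ge1$, there is a homomorphism $\varphi$ to a valued field with $|\varphi(B_{\tau-1})|\le1$ and $Z>1$. For a suitable $C$, each $a_i^{(j)}$ is a polynomial in $a$ of degree at most $1+Cj$. So Lemma 6 applies with $r=\tau-1$, and the residue field of $k_r(\varphi)$ has transcendence degree at least $\tau$. This is impossible, because the valuation is trivial on $k$ and nontrivial on $k_r(\varphi)$.

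Second, $B_{2\tau}\subset A_K$ is radicial. This is the proof of Lemma 5 with $r=2\tau$, since $N(2\tau)=2\tau+1>2\tau$.

Third, $\Omega_{A_K/B_{2\tau}}=0$. Otherwise this finite module has a nonzero linear map $y_0$ to a residue field $L$ of $A_K$. Then $y(\omega)=\sum_jy_0(\delta^j\omega)t^j/j!$, for $\omega\in\Omega_{A/k}$, is a solution with $c=0$ that satisfies (9) modulo $t^{2\tau+1}$. By (10), these are $2\tau+1$ independent equations. Their coefficients lie in the residue field of a point of the tangent bundle of $\operatorname{Spec}A$. That bundle has dimension $2\tau$, which contradicts (5).

A finite, radicial and unramified morphism is a closed immersion, so $A_K=B_{2\tau}$. As before, specialize $\lambda$ in the expressions for the $a_i$ and in their monic equations over $B_{\tau-1}$. ∎

**Proof of the corollaries.** In Corollary 1 we have $d(\mathfrak p)\le g(\mathfrak p)\le d$, so $e(A)\le2d$.

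In Corollary 2, the only differential prime of $A$ is zero. By the differential Nullstellensatz, $A$ maps to the differential closure of $k$, which is differentially algebraic over $k$ (see [11]). Simplicity makes this map injective. Hence $g(0)=d(0)=0$, and Theorem 1 applies. If $m=1$ and the derivation of $A$ is zero, then $A$ is a finite field extension of $k$, and the classical primitive element theorem applies. ∎

## References

[1] Kolchin E.R., *Extensions of differential fields, I*, Annals of Mathematics, vol. 43, 724–729, 1942.

[2] Pogudin G.A., *The primitive element theorem for differential fields with zero derivation on the ground field*, arXiv:1409.3847, 2014.

[3] Pogudin G., *A primitive element theorem for fields with commuting derivations and automorphisms*, Selecta Mathematica, vol. 25, 2019; arXiv:1812.11375.

[4] Pogudin G., *A differential analog of the Noether normalization lemma*, arXiv:1508.01943, 2015.

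[5] Stafford J.T., *Module structure of Weyl algebras*, J. London Math. Soc., vol. 18, 429–442, 1978.

[6] Albert C., Moser J., Philipp M., *Stafford's conjecture on cyclicity of torsion modules*, arXiv:2611.24577, 2026.

[7] Srinivas V., *On the embedding dimension of an affine variety*, Math. Ann., vol. 289, 125–132, 1991.

[8] Takens F., *Detecting strange attractors in turbulence*, Lecture Notes in Mathematics, vol. 898, 366–381, 1981.

[9] Johnson J., *Kähler differentials and differential algebra*, Annals of Mathematics, vol. 89, 92–98, 1969.

[10] Kolchin E.R., *Differential algebra and algebraic groups*, Academic Press, 1973.

[11] Kolchin E.R., *Constrained extensions of differential fields*, Advances in Mathematics, vol. 12, 141–170, 1974.

[12] Hotta R., Takeuchi K., Tanisaki T., *D-modules, perverse sheaves, and representation theory*, Birkhäuser, 2008.

[13] Bosch S., Güntzer U., Remmert R., *Non-Archimedean analysis*, Springer, 1984.

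[14] Levi H., *On the structure of differential polynomials and on their theory of ideals*, Trans. AMS, vol. 51, 532–568, 1942.

[15] The Stacks Project Authors, *The Stacks Project*, stacks.math.columbia.edu.
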